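\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\brk}{brk}
\DeclareMathOperator{\pos}{pos}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\textsf{NP}}

\title{Tropical Matrix Factorization Is Hard from Rank Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A matrix has Barvinok rank at most $k$ if it is the entrywise maximum of $k$ matrices of the form $(u_i+v_j)$. In 1993, Barvinok asked whether this can be tested in polynomial time for each fixed $k$. Shitov (2014) gave a polynomial-time test for $k\le 3$ and proved \NP-completeness for $k\ge 7$, which left $k=4,5,6$ open. This paper settles $k=5$ and $k=6$. First, we show that the problem is strongly \NP-complete for every fixed $k\ge 5$, even when a factorization with $k+1$ terms is supplied. Second, we show that allowing polynomially more terms does not restore tractability: for every $C$ there is a constant $k$ for which it is \NP-hard to distinguish rank at most $k$ from rank greater than $k^C$. Both proofs adapt the partition-and-shift approach that D\"utting, Feldman, and Rashti developed for succinct ambiguous contracts. The case $k=4$ remains open.
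\end{abstract}

\section{Introduction}
\label{sec:intro}

Low-rank factorization is a basic way to expose structure in a matrix. In tropical algebra, where maximum replaces addition and addition replaces multiplication, a factorization of size $k$ is a representation
\[
A_{ij}=\max_{\ell\in[k]}\,\big(u^\ell_i+v^\ell_j\big).
\]
The least such $k$ is the \emph{Barvinok rank} of $A$, also called its factor rank or combinatorial rank.

The notion comes from combinatorial optimization. Distance matrices of polyhedral norms have this form, with one term per facet of the unit ball. The maximum traveling salesman problem, for example, is tractable for every fixed such norm \citep{BFJTWW03}. The rank is also central in tropical geometry, where it is the least number of points whose tropical convex hull contains the columns of $A$ \citep{DSS05}.

\paragraph{Factorizations of Fixed Size.}
Computing the Barvinok rank is \NP-hard \citep{DSS05}, but its algorithmic uses concern small ranks. \citet{Barvinok93} therefore asked whether a factorization of size $k$ can be found in polynomial time when $k$ is a constant, and \citet{DSS05} raised the question again. \citet{Shitov14a} proved that the problem is \NP-complete for every $k\ge7$. For $k\le 3$ it is solvable in polynomial time \citep{DSS05,Shitov14b}.

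Two questions remain after this work. What happens for $k=4,5,6$? And where exact factorization is hard, can we at least factor a matrix of rank $k$ with moderately more terms, say $k^2$ or $k^{10}$?

\subsection{Our Results}

\paragraph{Characterization and Separability.}
Our approach comes from \citet{DFR25}. They study contracts made of $k$ payment functions, which an agent evaluates by their worst case. Each deviation of the agent needs to be deterred by only one of the functions. An optimal contract is therefore obtained by partitioning the deviations, solving one linear program per part, and reconciling the solutions by additive shifts. They prove hardness by arranging that the value of a part is the sum of the numbers assigned to it, as in makespan minimization.

Tropical factorization has the same structure, because each entry needs to be attained by only one term. A factorization is a partition of the entries into $k$ parts, each of which passes its own linear program (Theorem~\ref{thm:sep}). This equivalence is elementary. Our contribution is the two constructions built on it, one using additive loads and the other using additive shifts.

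\paragraph{Hardness of Exact Factorization.}
Our first result lowers the hardness threshold from seven to five.

\medskip
\noindent{\bf Theorem} (Theorem~\ref{thm:exact}).
For every fixed $k\ge5$, deciding whether an integer matrix has Barvinok rank at most $k$ is strongly \NP-complete. It remains so when a factorization of size $k+1$ is part of the input.
\medskip

Three terms define a distance function on the plane. Two more terms act as machines that share jobs placed on the arcs of a triangular grid. Neither machine may exceed its capacity around any triangle, and together they are exactly full. This forces the loads to be the differences of a potential on the grid, and the potential encodes a $3$-coloring of a planar graph.

\paragraph{Hardness of Approximation.}
Our second result rules out every polynomial relaxation of Barvinok's question.

\medskip
\noindent{\bf Theorem} (Theorem~\ref{thm:approx}).
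For every $C\ge1$ there is a constant $k$ such that it is \NP-hard to distinguish matrices of Barvinok rank at most $k$ from matrices of Barvinok rank greater than $k^C$.
\medskip

The point is that $k$ does not grow with the input. The theorem thus excludes algorithms whose running time is $N^{g(k)}$ on inputs of length $N$, for any function $g$ (Corollary~\ref{cor:approx}). We are not aware of an earlier result that excludes even a factor of $2$ in this regime.

We do not determine the complexity of the case $k=4$. It is now the only rank for which Barvinok's question is undecided.

\subsection{Related Work}

\paragraph{Tropical Factorization.}
The closest work is that of \citet{Shitov14a}, who reduces $3$-colorability to factorization of size seven. Four of his terms are fixed in advance, and the other three represent the colors. We use his device for fixing terms, and prove the version we need as Lemma~\ref{lem:pin}. Our reduction differs in how it represents a coloring. It uses the numerical loads of two free terms, and it needs only three fixed ones. Descriptions of the Barvinok rank through coverings go back at least to \citet{Develin06}.

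\paragraph{Other Factorization Ranks.}
Nonnegative rank at most $k$ can be tested in polynomial time for every fixed $k$ \citep{AGKM12}. Boolean rank, which is a special case of Barvinok rank, is very hard to approximate when the rank is unbounded \citep{CHHK14}. However, it is fixed-parameter tractable \citep{FMPS09}, so its hardness gives no information about constant ranks.

\paragraph{Distance Geometry and Coloring.}
Encoding a hard problem by the signs of prescribed differences is the idea behind the hardness of embedding weighted graphs in the line \citep{Saxe79}. It also appears in the hardness of isometric embedding in $\ell_\infty^3$ \citep{Edmonds08}. The correspondence between $3$-colorings and differences in $\{\pm1,\pm2\}$ is classical in the theory of flows and colorings \citep{Tutte54}. Our approximation result starts from a theorem of \citet{Khot01}. It uses a matrix analogue of graph composition, a standard way to amplify coloring gaps \citep{GJ76}.

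\section{Model and Preliminaries}
\label{sec:model}

We use the max-plus convention. Negating the matrix converts all statements to the min-plus convention. All matrices have finite entries.

\begin{definition}[Factorization]
Let $A\in\R^{m\times n}$. A \emph{term} is a pair $t=(u,v)\in\R^m\times\R^n$, and its value at entry $(i,j)$ is $t_{ij}=u_i+v_j$. A \emph{factorization of size $k$} is a list of $k$ terms whose entrywise maximum is $A$. The \emph{Barvinok rank} $\brk(A)$ is the least size of a factorization.
\end{definition}

We borrow the following terminology from \citet{DFR25}.

\begin{definition}[Protection]
A term $t$ \emph{protects} a set $S$ of entries of $A$ if $t_{ij}\le A_{ij}$ for all $(i,j)$, with equality for all $(i,j)\in S$. A set is \emph{protectable} if some term protects it.
\end{definition}

Protectability is the feasibility of a linear program, and it passes to subsets. We use two more of its properties throughout.

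\begin{observation}[Submatrices]
\label{obs:sub}
A set of entries that lies in a submatrix of $A$ is protectable in $A$ if and only if it is protectable in that submatrix.
\end{observation}

\begin{proof}
A term for $A$ restricts to the submatrix. A term for the submatrix extends to $A$ by giving all other rows and columns a sufficiently negative value.
\end{proof}

\begin{observation}[Conflicts]
\label{obs:conflict}
If $A_{ij}+A_{i'j'}>A_{ij'}+A_{i'j}$, then no term protects both $(i,j)$ and $(i',j')$. We say that these entries \emph{conflict}.
\end{observation}

\begin{proof}
Every term satisfies $t_{ij}+t_{i'j'}=t_{ij'}+t_{i'j}$.
\end{proof}

Conflicts are not the only obstruction. The next example shows the kind of obstruction that drives our first reduction.

\begin{example}[A triangle]
In the matrix
\[
\begin{pmatrix}3&2&4\\4&3&2\\2&4&3\end{pmatrix},
\]
every principal $2\times2$ submatrix is a single term, so any two diagonal entries are protectable together. The whole diagonal is not. A term protecting it would satisfy $9=t_{11}+t_{22}+t_{33}=t_{12}+t_{23}+t_{31}\le6$.
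\end{example}

\section{The Structure of Succinct Factorizations}
\label{sec:structure}

This section provides the tools for both reductions. We first reduce factorization to partitioning. We then show how to merge protectable sets, and how to reserve terms for a prescribed purpose.

\subsection{Characterization and Separability}

\begin{theorem}[Separability]
\label{thm:sep}
We have $\brk(A)\le k$ if and only if the entries of $A$ can be partitioned into $k$ protectable sets, some of which may be empty.
\end{theorem}

\begin{proof}
Given a factorization, assign each entry to one term that attains it. Each term protects the entries assigned to it. Conversely, choose a protecting term for each part. All these terms are at most $A$, and each entry is attained by one of them.
\end{proof}

Since subsets of protectable sets are protectable, it suffices to cover the entries by $k$ protectable sets. The theorem also places the problem in \NP: a partition is a certificate, and it is checked by $k$ linear programs.

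\subsection{A Balancing Routine that Merges Terms}

Replacing $(u,v)$ by $(u-c\vec1,\,v+c\vec1)$ does not change the values of a term. This freedom lets us bring terms for different blocks to a common level. The resulting lemma plays the role of the balancing step of \citet{DFR25}.

\begin{lemma}[Balancing]
\label{lem:balance}
Let $I_1,\dots,I_s$ be disjoint nonempty sets of rows, and let $J_1,\dots,J_s$ be disjoint sets of columns. Suppose that, for some $\theta$, all entries in the blocks $I_p\times J_p$ are at most $\theta$, and all entries in the blocks $I_p\times J_q$ with $p\ne q$ are at least $\theta$. If $S_p\subseteq I_p\times J_p$ is protectable for each $p$, then $S_1\cup\dots\cup S_s$ is protectable.
\end{lemma}

\begin{proof}
For each $p$, take a term that protects $S_p$ in the block $I_p\times J_p$. Shift it so that $\max_{i\in I_p}u_i=0$, and let $i^\star\in I_p$ attain this maximum. Every $j\in J_p$ then satisfies $v_j=u_{i^\star}+v_j\le A_{i^\star j}\le\theta$.

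Concatenate the shifted terms. The values in the blocks $I_p\times J_p$ are unchanged. For $i\in I_p$ and $j\in J_q$ with $p\ne q$, we have $u_i+v_j\le\theta\le A_{ij}$. The claim follows from Observation~\ref{obs:sub}.
\end{proof}

\subsection{Fixing Terms in Advance}

The next lemma is a version, with finite entries, of the reduction from intermediate to exact factorization in \citet{Shitov14a}.

\begin{lemma}[Fixing terms]
\label{lem:pin}
Let $t^1,\dots,t^b$ be terms, not necessarily distinct, whose coordinates are integers of absolute value at most $W$. Let $A$ be an integer matrix with $A\ge t^\kappa$ for all $\kappa$, and let
\[
E=\big\{(i,j): A_{ij}>\max_\kappa t^\kappa_{ij}\big\}.
\]
In polynomial time we can add $b$ rows and $b$ columns to $A$, with integer entries of absolute value at most $2W+1$, so that the resulting matrix $\hat A$ has the following property. For every $r\ge1$, we have $\brk(\hat A)\le b+r$ if and only if $E$ can be partitioned into $r$ sets that are protectable in $A$.
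\end{lemma}

\begin{proof}
Write $t^\kappa=(u^\kappa,v^\kappa)$ and $\Lambda=2W+1$. Add rows $\rho_1,\dots,\rho_b$ and columns $\sigma_1,\dots,\sigma_b$ with
\[
\hat A_{\rho_\kappa j}=v^\kappa_j,\qquad
\hat A_{i\sigma_\kappa}=u^\kappa_i,\qquad
\hat A_{\rho_\kappa\sigma_\lambda}=\begin{cases}0&\text{if }\kappa=\lambda,\\-\Lambda&\text{otherwise.}\end{cases}
\]

$\Leftarrow$: Extend $t^\kappa$ by the value $0$ on $\rho_\kappa$ and $\sigma_\kappa$, and by $-\Lambda$ on the other new rows and columns. The extended term agrees with $\hat A$ on row $\rho_\kappa$ and on column $\sigma_\kappa$. On every other new entry it is at most $\hat A$, because $-\Lambda+W<-W$ and $-2\Lambda<-\Lambda$. Hence the $b$ extended terms together protect all entries outside $E$. By Observation~\ref{obs:sub}, $r$ further terms protect $E$.

$\Rightarrow$: The entries $(\rho_\kappa,\sigma_\kappa)$ conflict pairwise, since $0+0>-2\Lambda$. Each of them also conflicts with every $(i,j)\in E$, since $A_{ij}+0>u^\kappa_i+v^\kappa_j$. So in a partition of the entries of $\hat A$ into $b+r$ protectable sets, $b$ of the sets avoid $E$. The other $r$ sets cover $E$.
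\end{proof}

\section{Computational Complexity: Exact and Approximate Factorization}
\label{sec:hardness}

We prove hardness of exact factorization in Section~\ref{sec:exact}, and hardness of approximation in Section~\ref{sec:approx}. The two reductions are independent of each other.

\subsection{Hardness of Exact Factorization}
\label{sec:exact}

\begin{theorem}[Hardness of exact factorization]
\label{thm:exact}
For every fixed $k\ge5$, deciding whether an integer matrix has Barvinok rank at most $k$ is strongly \NP-complete. It remains so when a factorization of size $k+1$ is part of the input.
\end{theorem}

We reduce from \textsc{Planar 3-Colorability}, which is \NP-complete \citep{GJS76}. The main step is the following proposition.

\begin{proposition}
\label{prop:reduction}
Given a planar graph $H$ on $n$ vertices, we can construct in polynomial time a square integer matrix $A$ and three integer terms, with all entries and coordinates $O(n)$ in absolute value, such that:
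\begin{enumerate}[noitemsep]
\item The maximum of the three terms equals $A$ off the diagonal, and is strictly smaller than $A$ on the diagonal.
\item The diagonal can be partitioned into two protectable sets if and only if $H$ is $3$-colorable.
\item A partition of the diagonal into three protectable sets can be found in polynomial time.
\end{enumerate}
\end{proposition}

\paragraph{Proof Outline.}
We draw $H$ in a triangular grid and place weighted beads on the grid. Each bead becomes a diagonal entry. We then show that protectability of a set of beads is governed by its loads on the arcs (Lemma~\ref{lem:loads}). Finally, we translate between balanced loads and colorings.

\paragraph{The grid.}
Let $U=\{(1,0),(0,1),(-1,-1)\}$, and let $P=\{0,\dots,N\}^2$ with $N\ge1$. An \emph{arc} is a pair $(p,p+e)$ of points of $P$ with $e\in U$. We call $p$ its tail and $p+e$ its head. The diagonal arc of each unit square splits it into two directed triangles, so every arc lies on a directed triangle.

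A planar graph on $n$ vertices has a \emph{visibility representation} with integer coordinates in $[0,O(n)]$, computable in polynomial time \citep{TT86,RT86}. In it, vertices are disjoint horizontal segments. Edges are vertical segments that join the segments of their endpoints, and whose interiors meet no other segment.

Take such a representation of $H$ inside $[0,N]^2$, where $N=O(n)$. Define the \emph{region} of a vertex $x$ to consist of the grid points on its segment, together with the interior grid points of the vertical segments that rise from it. The regions are disjoint and connected in the grid. The regions of adjacent vertices are joined by an arc.

Call an arc \emph{equal} if its ends lie in the same region. Call it \emph{unequal} if its ends lie in the regions of two adjacent vertices. All other arcs are \emph{free}.

\paragraph{Constructing the instance.}
Each \emph{bead} $\beta$ has a position $\pos(\beta)\in\Z^2$ and a weight $w_\beta>0$. There are two kinds of beads.
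\begin{itemize}[noitemsep]
\item For each $p\in P$ there are two \emph{posts}, each with position $40p$ and weight $38$.
\item Each arc $(p,p+e)$ carries the \emph{jobs} listed in Figure~\ref{fig:jobs}. A job with offset $s$ has position $40p+se$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
type of arc & offsets of the jobs & weights of the jobs\\ \hline
equal & $20,\ 20$ & $2,\ 2$\\
unequal & $18,\ 22$ & $1,\ 3$\\
free & $18,\ 20,\ 22$ & $1,\ 1,\ 2$\\ \hline
\end{tabular}
\caption{The jobs on an arc. Their total weight is always $4$.}
\label{fig:jobs}
\end{figure}

Define
\[
\delta(x,y)=\max\{x+y,\ y-2x,\ x-2y\}
\qquad\text{and}\qquad
d(\alpha,\beta)=\delta\big(\pos(\beta)-\pos(\alpha)\big).
\]
The rows and the columns of $A$ are indexed by the beads, and
\[
A_{\alpha\beta}=d(\alpha,\beta)\quad\text{for }\alpha\ne\beta,
\qquad\qquad A_{\beta\beta}=w_\beta.
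\]
Each of the three linear forms $\lambda$ in the definition of $\delta$ gives a term with values $\lambda(\pos(\beta))-\lambda(\pos(\alpha))$. The maximum of these terms is $d$, which is zero on the diagonal. This establishes Part~1 of Proposition~\ref{prop:reduction}, as well as the bound on the entries.

\paragraph{Properties of the distance.}
The function $\delta$ is subadditive and positively homogeneous. For $e\in U$ it satisfies $\delta(e)=1$ and $\delta(-e)=2$. The set $\{\delta\le1\}$ is the triangle with vertex set $U$, whose only other integer point is the origin. Also, $\delta$ vanishes only at the origin and is positive elsewhere. Therefore
\begin{equation}
\label{eq:delta}
\delta(z)\ge1\ \text{ for }z\in\Z^2\setminus\{0\},
\qquad
\delta(z)\ge2\ \text{ for }z\in\Z^2\setminus(U\cup\{0\}).
\end{equation}

The next lemma bounds the distances that do not run along an arc.

\begin{lemma}
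\label{lem:far}
Let $\alpha$ and $\beta$ be beads.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item If $\alpha$ and $\beta$ are posts at distinct points $p$ and $q$, and $(p,q)$ is not an arc, then $d(\alpha,\beta)\ge80$.
\item If $\alpha$ is a post at $p$, and $\beta$ is a job on an arc whose tail is not $p$, then $d(\alpha,\beta)\ge36$.
\item If $\beta$ is a post at $q$, and $\alpha$ is a job on an arc whose head is not $q$, then $d(\alpha,\beta)\ge36$.
\item If $\alpha$ and $\beta$ are jobs on different arcs, then $d(\alpha,\beta)\ge12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows directly from \eqref{eq:delta}. For the other parts, move each job on an arc $(p',q')=(p',p'+e)$ to the midpoint $20(2p'+e)$. This displaces the job by $0$ or $\pm2e$. By subadditivity, it changes the distance by at most $4$ per job.

The three vectors in $U$ are nonzero and pairwise distinct modulo $2$. Hence $2z+e\notin U\cup\{0\}$ for all $e\in U$ and all nonzero $z\in\Z^2$. After the move, the difference of positions is $20(2(p'-p)+e)$ in (b), and $20(2(q-q')+e)$ in (c). By \eqref{eq:delta}, the original distance is at least $40-4$ in both cases.

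For (d), the vector $2p'+e$ determines $e$ by its parity, and then determines $p'$. Different arcs thus have different midpoints, and the original distance is at least $20-8$.
\end{proof}

\paragraph{From protection to loads.}
We identify a bead $\beta$ with the diagonal entry $(\beta,\beta)$. Let $S$ be a set of beads. By Observation~\ref{obs:sub}, we may test its protectability in the submatrix $S\times S$. Writing $u_\beta=-z_\beta$ and $v_\beta=z_\beta+w_\beta$, we see that $S$ is protectable if and only if there is $z\in\R^S$ with
\begin{equation}
\label{eq:lp}
z_\beta+w_\beta\ \le\ z_\alpha+d(\alpha,\beta)\qquad\text{for all distinct }\alpha,\beta\in S.
\end{equation}

Call $S$ \emph{regular} if its beads have distinct positions and it contains a post at every point of $P$. The \emph{load} $\ell_S(a)$ is the total weight of the jobs of $S$ on arc $a$. As in the makespan reduction of \citet{DFR25}, the constraints within one part add up to a constraint on its load. We consider the system
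\begin{equation}
\label{eq:load}
f(q)-f(p)\ \le\ 2-\ell_S(a)\qquad\text{for every arc }a=(p,q).
\end{equation}

\begin{lemma}[Loads]
\label{lem:loads}
Let $S$ be regular.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If $S$ is protectable, then \eqref{eq:load} has a solution $f:P\to\R$.
\item If \eqref{eq:load} has a solution $f:P\to[0,2]$, then $S$ is protectable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z$ satisfy \eqref{eq:lp}, and let $f(p)$ be the value of $z$ on the post of $S$ at $p$. For an arc $a=(p,q)$, list the post at $p$, then the jobs of $S$ on $a$ by increasing offset, and then the post at $q$. The distances between consecutive beads in this list sum to $40$. Adding \eqref{eq:lp} over the consecutive pairs gives $f(q)+\ell_S(a)+38\le f(p)+40$.

\medskip\noindent
(ii) For an arc $a$, let $\ell_{\le s}$ and $\ell_{<s}$ be the total weight of the jobs of $S$ on $a$ with offset at most $s$ and less than $s$, respectively. Set
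\[
z_\beta=\begin{cases}
f(p)&\text{if $\beta$ is the post at $p$},\\
f(p)+s-\ell_{\le s}&\text{if $\beta$ is the job with offset $s$ on an arc with tail $p$}.
\end{cases}
\]
Offsets on an arc are distinct within $S$, so a job satisfies $z_\beta+w_\beta=f(p)+s-\ell_{<s}$. We verify \eqref{eq:lp} for every ordered pair $(\alpha,\beta)$.

\medskip\noindent
{\bf Case 1:} \emph{For some arc $a=(p,q)$, bead $\alpha$ is the post at $p$ or a job on $a$, and $\beta$ is a later job on $a$ or the post at $q$.}
Let $s$ be the offset of $\alpha$, with $s=0$ for the post. In either case $z_\alpha=f(p)+s-\ell_{\le s}$. If $\beta$ is a job with offset $s'>s$, then
\[
z_\beta+w_\beta=f(p)+s'-\ell_{<s'}\le f(p)+s'-\ell_{\le s}=z_\alpha+d(\alpha,\beta).
\]
If $\beta$ is the post at $q$, then \eqref{eq:load} gives
\[
z_\beta+w_\beta=f(q)+38\le f(p)+40-\ell_S(a)\le z_\alpha+(40-s)=z_\alpha+d(\alpha,\beta).
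\]

\medskip\noindent
{\bf Case 2:} \emph{Beads $\alpha$ and $\beta$ are jobs on the same arc, with offsets $s$ and $s'<s$.}
Then $s-s'\ge2$, and so
\[
z_\beta+w_\beta-z_\alpha=(s'-s)+\ell_{\le s}-\ell_{<s'}\le -2+4\le 2(s-s')=d(\alpha,\beta).
\]

\medskip\noindent
{\bf Case 3:} \emph{All remaining pairs.}
Each of them falls under one of the four parts of Lemma~\ref{lem:far}. Since $f$ takes values in $[0,2]$, a post has $z\ge0$ and $z+w\le40$, and a job has $z\ge14$ and $z+w\le24$. In parts (a), (b), (c), (d), the quantity $z_\beta+w_\beta-z_\alpha$ is therefore at most $40$, $24$, $26$, $10$, respectively. The corresponding distances are at least $80$, $36$, $36$, $12$.
\end{proof}

\paragraph{Completing the reduction.}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Part~1 was shown above. We prove the two directions of Part~2, and then Part~3.

\medskip\noindent
{\bf From a coloring to a partition.}
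Take a proper coloring of $H$ with colors $0,1,2$. Let $f$ equal the color of $x$ on the region of $x$, and let $f=0$ outside the regions.

Put one post at each point into $S^1$. On each arc $(p,q)$, add to $S^1$ jobs of total weight $2-(f(q)-f(p))$. The required weight is $2$ on an equal arc, lies in $\{0,1,3,4\}$ on an unequal arc, and lies in $\{0,1,2,3,4\}$ on a free arc. By Figure~\ref{fig:jobs}, it can always be realized. Let $S^2$ consist of all other beads.

The two jobs of each equal arc are separated, so both sets are regular. The function $f$ solves \eqref{eq:load} for $S^1$. The load of $S^2$ on $(p,q)$ is $2+(f(q)-f(p))$, so $2-f$ solves \eqref{eq:load} for $S^2$. By Lemma~\ref{lem:loads}(ii), both sets are protectable.

\medskip\noindent
{\bf From a partition to a coloring.}
Let $S^1,S^2$ be a partition of the beads into protectable sets. Two beads with the same position conflict, since their weights are positive and both distances between them are zero. So each set contains exactly one post at each point and exactly one job of each equal arc. In particular, both sets are regular.

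By Lemma~\ref{lem:loads}(i), there are solutions $f^1$ and $f^2$ of \eqref{eq:load} for $S^1$ and $S^2$. Fix a directed triangle, and add the six inequalities for its three arcs and the two sets. The left-hand sides sum to zero. The right-hand sides also sum to zero, because $\ell_{S^1}(a)+\ell_{S^2}(a)=4$ on every arc. Hence all six inequalities are tight. Every arc lies on a directed triangle, and therefore
\[
f^1(q)-f^1(p)=2-\ell_{S^1}(a)\qquad\text{for every arc }a=(p,q).
\]

These differences are integers and the grid is connected, so after adding a constant we may assume that $f^1$ is integer-valued. On an equal arc the difference is $0$, so $f^1$ is constant on each region. On an unequal arc the load lies in $\{0,1,3,4\}$, so the difference lies in $\{\pm1,\pm2\}$. Coloring each vertex by the value of $f^1$ on its region, modulo $3$, gives a proper $3$-coloring of $H$.

\medskip\noindent
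{\bf A partition into three sets.}
Let $S^1$ contain one post at each point and one job of each equal arc. Let $S^2$ contain the other posts. Both sets are regular and have loads at most $2$, so Lemma~\ref{lem:loads}(ii) applies with $f=0$.

Let $S^3$ contain the remaining jobs. We claim that $z=0$ solves \eqref{eq:lp} for $S^3$. Jobs on a common free arc have distance at least $2$ and weights at most $2$. Jobs on a common unequal arc have distance at least $4$ and weights at most $3$. Jobs on different arcs have distance at least $12$ by Lemma~\ref{lem:far}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Membership in \NP{} was noted after Theorem~\ref{thm:sep}. For hardness, take the matrix $A$ and the three terms from Proposition~\ref{prop:reduction}. Repeat one of the terms until there are $b=k-2\ge3$ of them, and apply Lemma~\ref{lem:pin}. By Part~1, the set $E$ is the diagonal of $A$. By Part~2, $\brk(\hat A)\le k$ if and only if $H$ is $3$-colorable. The entries of $\hat A$ are integers of absolute value $O(n)$, so the hardness is strong.

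Finally, protecting terms for the three sets in Part~3 can be found by linear programming. Together with the $b$ extended terms from the proof of Lemma~\ref{lem:pin}, they form a factorization of $\hat A$ of size $k+1$.
\end{proof}

\subsection{Hardness of Approximation}
\label{sec:approx}

\begin{theorem}[Hardness of approximation]
\label{thm:approx}
For every $C\ge1$ there is a constant $k\ge2$ such that it is \NP-hard to distinguish integer matrices with $\brk(A)\le k$ from integer matrices with $\brk(A)>k^C$. This holds even if the entries are written in unary.
\end{theorem}

We start from the following result. See also \citet{MS11}, who use it in this form.

\begin{theorem}[\citealp{Khot01}]
\label{thm:khot}
For every sufficiently large constant $c$ there is a constant $\Delta$ such that, for $n$-vertex graphs of maximum degree at most $\Delta$, it is \NP-hard to distinguish those that are $c$-colorable from those with no independent set of size $n/c^{(\log c)/25}$.
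\end{theorem}

Representing such a graph by a matrix costs a number of auxiliary terms that depends on $\Delta$, and this number can dwarf the gap in Theorem~\ref{thm:khot}. We overcome this by substituting the construction into itself. The gap is raised to a power, while the auxiliary terms contribute only a fixed factor.

\begin{lemma}
\label{lem:power}
Fix $\Delta$ and $h$, and let $q=\Delta^2+1$. Given a graph $H$ on $[n]$ with maximum degree at most $\Delta$, we can construct in polynomial time an $n^h\times n^h$ matrix $A^{(h)}$, with entries in $\{0,\dots,(n+1)^h-1\}$, such that:
\begin{enumerate}[noitemsep]
\item If $H$ is $c$-colorable, where $c\ge2$, then $\brk(A^{(h)})\le(2q+1)\,c^h$.
\item If $H$ has independence number $\alpha$, then $\brk(A^{(h)})\ge(n/\alpha)^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first encode the graph by a matrix of bounded rank. Each vertex has at most $\Delta^2$ other vertices within distance two. So we can greedily partition $[n]$ into classes $V_1,\dots,V_q$ such that, within each class, the closed neighborhoods $N[i]$ are disjoint. Let $g_s(j)$ be the vertex $i\in V_s$ with $j\in N[i]$, and let $g_s(j)=0$ if there is none. Define
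\[
B_{ij}=|\,i-g_s(j)\,|\qquad\text{for }i\in V_s\text{ and }j\in[n].
\]
Then $B_{ij}=0$ if $j\in N[i]$, and $1\le B_{ij}\le n$ otherwise.

For each $s\in[q]$ and each sign $\varepsilon\in\{\pm1\}$, consider the term with
\[
u_i=\begin{cases}\varepsilon i&\text{if }i\in V_s,\\-n&\text{otherwise,}\end{cases}
\qquad\qquad v_j=-\varepsilon\, g_s(j).
\]
On the rows in $V_s$, the maximum of these two terms equals $B$. On the other rows, both terms are at most $0$. Hence $\brk(B)\le2q$.

We now define the matrices recursively. Let $A^{(0)}$ be the $1\times1$ zero matrix. For $h\ge1$, put $M=(n+1)^{h-1}$. The matrix $A^{(h)}$ is an $n\times n$ array of blocks, each of the same size as $A^{(h-1)}$.
\begin{itemize}[noitemsep]
\item Each diagonal block is $A^{(h-1)}$ with $1$ added to every entry.
\item For $i\ne j$, every entry of block $(i,j)$ equals $MB_{ij}$.
\end{itemize}
By induction, the diagonal blocks have entries in $[1,M]$, and all entries of $A^{(h)}$ lie in $[0,nM]\subseteq[0,(n+1)^h-1]$. For $i\ne j$, block $(i,j)$ is zero if $i$ and $j$ are adjacent, and has entries at least $M$ otherwise.

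\medskip\noindent
{\bf Part 1: The graph is $c$-colorable.}
Scale the $2q$ terms for $B$ by $M$, and make them constant on the blocks. Their maximum is $0$ on the diagonal blocks and equals $A^{(h)}$ on the other blocks. So they protect all entries outside the diagonal blocks.

By Theorem~\ref{thm:sep}, the entries of $A^{(h-1)}$ can be partitioned into $r_{h-1}=\brk(A^{(h-1)})$ protectable sets. Fix one such set $T$ and one color class $I$ of $H$. The copy of $T$ in each diagonal block is protectable, since the added constant can be absorbed into the term. As $I$ is independent, Lemma~\ref{lem:balance} applies to the diagonal blocks indexed by $I$, with $\theta=M$. The union of the copies of $T$ in these blocks is therefore protectable.

These unions cover the diagonal blocks, so $r_h\le2q+c\,r_{h-1}$. Since $r_0=1$, we obtain
\[
r_h\le c^h+2q\cdot\frac{c^h-1}{c-1}\le(2q+1)\,c^h.
\]

\medskip\noindent
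{\bf Part 2: The graph has independence number $\alpha$.}
We show by induction that a protectable set $S$ contains at most $\alpha^h$ entries of the main diagonal of $A^{(h)}$. This is clear for $h=0$.

If $i$ and $j$ are adjacent, then every entry of block $(i,i)$ conflicts with every entry of block $(j,j)$. Indeed, both entries are at least $1$, and both cross entries are $0$. So the diagonal blocks that meet $S$ are indexed by an independent set, and there are at most $\alpha$ of them. Within each one, $S$ is a copy of a protectable set of $A^{(h-1)}$, and so has at most $\alpha^{h-1}$ entries on the main diagonal.

The main diagonal has $n^h$ entries. By Theorem~\ref{thm:sep}, at least $(n/\alpha)^h$ terms are needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Choose $c$ large enough for Theorem~\ref{thm:khot}, and so that $(\log c)/25\ge2C$. Let $\Delta$ be the corresponding degree bound, and let $q=\Delta^2+1$. Choose $h$ with $c^h\ge2q+1$, and set $k=c^{2h}$. All these numbers depend only on $C$. The matrix $A^{(h)}$ of Lemma~\ref{lem:power} thus has polynomial size and polynomially bounded entries.

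If $H$ is $c$-colorable, then $\brk(A^{(h)})\le(2q+1)c^h\le k$. In the other case of Theorem~\ref{thm:khot}, we have $\alpha<n/c^{2C}$, and so $\brk(A^{(h)})>c^{2Ch}=k^C$.
\end{proof}

\begin{corollary}
\label{cor:approx}
Assume $\textsf{P}\ne\NP$, and let $\pi$ be a polynomial. There is no algorithm that, for each fixed $k$, runs in polynomial time and returns a factorization of size at most $\pi(k)$ for every integer matrix of Barvinok rank at most $k$.
\end{corollary}

\begin{proof}
Choose $C\ge1$ with $\pi(k)\le k^C$ for all $k\ge2$, and take $k$ from Theorem~\ref{thm:approx}. Run the algorithm for its polynomial time bound, and check whether the output is a factorization of size at most $k^C$. This distinguishes the two cases of the theorem.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have shown that tropical factorization is strongly \NP-complete at every fixed rank from five on, and that at fixed rank it cannot be approximated within any polynomial of the rank. Both results come from viewing a factorization as a partition of the entries, with one linear program per part.

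The main question we leave open is the case $k=4$. Our reduction needs two free terms to create a choice, and three fixed terms to create a plane. With only two fixed terms the beads would lie on a line, where the triangular grid has no counterpart. A second question concerns the order of quantifiers in Theorem~\ref{thm:approx}, where $k$ grows with $C$. Is there a single $k$ for which it is \NP-hard to distinguish rank at most $k$ from rank greater than $K$, for every constant $K\ge k$?

\end{document}
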